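\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lma}[prp]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prp]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Linking invariants and $r$-fold points in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An obstruction to mapping an $(r-1)$-dimensional complex into $\R^r$ so that no $r$ disjoint simplices meet is constructed from the linking numbers of shifted $r$-fold points. For $r\ge4$ it is complete and computable. The $r$-fold van Kampen obstruction is shown to be incomplete in codimension one for every $r\ge3$.

As applications, the codimension one case of the $r$-fold van Kampen--Flores conjecture is disproved, and ornaments of codimension one with at least four components are classified up to concordance.
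\end{abstract}
\maketitle

\section{Introduction}
A continuous map $f$ of a finite simplicial complex $K$ into $\R^d$ is an \emph{almost $r$-embedding} if $f(\sigma_1)\cap\dots\cap f(\sigma_r)=\emptyset$ for all pairwise disjoint simplices $\sigma_1,\dots,\sigma_r$. The topological Tverberg conjecture and the $r$-fold van Kampen--Flores conjecture assert that certain complexes have no such maps. We shall consider the problem of recognizing the complexes that have one.

The basic case is $\dim K=k(r-1)$ and $d=kr$, where $k$ is the codimension. Under a generic map, $r$ disjoint simplices meet in finitely many points. Counting these points with signs gives a cocycle, whose class is the \emph{$r$-fold van Kampen obstruction}. It vanishes if and only if $K$ has a \emph{$\Z$-almost $r$-embedding}, that is, a generic map for which all the counts are zero \cite{MW}, \cite[Proposition 1.7]{AMSW}. The question is whether there are further obstructions.

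In \cite{MW}, Mabillard and Wagner prove that there are none for $k\ge3$. In \cite{AMSW}, Avvakumov, Mabillard, Skopenkov and Wagner extend this to $k=2$, $r\ge3$, and deduce a recognition algorithm in these cases. Together with work of \"Ozaydin \cite{O}, these theorems led to the counterexamples to the two conjectures. For $r=2$ the obstruction is complete when $k=1$, by the Hanani--Tutte theorem, and incomplete when $k=2$ \cite{FKT}, \cite[Theorem 1.6]{AMSW}.

The case $k=1$, $r\ge3$ was left open. Here the $r$-fold Whitney trick is false \cite[Theorems 1.10 and 1.11(d)]{AMSW}, and the criteria for the metastable range used in \cite{AKS} do not apply. To our knowledge, neither a criterion nor an algorithm was known for any such $r$. We give both for all $r\ge4$, and we show that the van Kampen obstruction is incomplete for all $r\ge3$.

A similar idea appears in immersion theory. In \cite{E}, Ekholm studies generic immersions $M^{nm-1}\to\R^{n(m+1)-1}$ with $n>1$. He pushes the deepest self-intersection off the image, along the sum of normal vectors of the sheets meeting there, and takes its linking number with the image. He then follows this number through the events in a generic one-parameter family. We work in codimension one. A shifted $r$-fold point now links each $(r-1)$-cycle of $K$ separately. These linking numbers form a class in $H^{r-1}(K)$, which we keep as a label. The labelled count lies in a module whose relations correspond to the events in a generic homotopy.

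Labels of this kind occur for plane curves in Shumakovitch's formula for Arnold's strangeness \cite{Sh} and in Vassiliev's index invariants of ornaments \cite{V}. Winding numbers were brought to the Tverberg problem by Sch\"oneborn and Ziegler \cite{SZ}. We also borrow van Kampen's finger moves, the use of the Hurewicz theorem in \cite{AMSW}, and \"Ozaydin's transfer argument.

\section{Statements of the main results}
To a finite complex $K$ of dimension at most $r-1$ we associate a finitely presented module $\LL(K)$ over the group ring of $H^{r-1}(K;\Z)$, and an element $L(K)\in\LL(K)$. See Definitions \ref{dfnmod} and \ref{dfnL}.

\begin{thm}\label{thmL}
Let $r\ge4$ and let $K$ be a finite complex of dimension at most $r-1$.
\begin{itemize}
\item[{\rm (a)}] There is an almost $r$-embedding $K\to\R^r$ if and only if $L(K)=0$.
\item[{\rm (b)}] There is an algorithm which, given $r$ and $K$, decides whether such a map exists.
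\end{itemize}
\end{thm}

Theorem \ref{thmL} is proved in Section \ref{pfL}. For $r=3$ we prove only that $L(K)=0$ is necessary.

\begin{thm}\label{thminc}
For every $r\ge3$ there is a finite $(r-1)$-dimensional complex which has a $\Z$-almost $r$-embedding in $\R^r$ but no almost $r$-embedding in $\R^r$.
\end{thm}

We prove Theorem \ref{thminc} in Section \ref{pfinc}. With the results quoted above, it shows that the van Kampen obstruction is complete exactly when $k\ge3$, or $k=2$ and $r\ge3$, or $(k,r)=(1,2)$.

The $r$-fold van Kampen--Flores conjecture says that the $k(r-1)$-skeleton of the $(kr+2)(r-1)$-simplex has no almost $r$-embedding in $\R^{kr}$. It is true for prime powers $r$ \cite{Sa,Vo}, and false for all other $r$ when $k\ge2$ \cite[Theorem 1.3]{AMSW}. The next result settles the remaining case.

\begin{thm}\label{thmvkf}
If $r$ is not a prime power, then the $(r-1)$-skeleton of the simplex with $r^2+r-1$ vertices has an almost $r$-embedding in $\R^r$.
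\end{thm}

Theorem \ref{thmvkf} is proved in Section \ref{pfvkf}.

An \emph{ornament} will mean a PL map of $r$ disjoint oriented $(r-2)$-spheres $S_1,\dots,S_r$ into $S^{r-1}$ such that the $r$ images have no common point. Two ornaments are \emph{concordant} if they are the ends of a map of the cylinders $S_i\times[0,1]$ into $S^{r-1}\times[0,1]$ with the same property. The analogous objects of higher codimension are classified by one integer \cite[Theorem 1.13]{AMSW}.

\begin{thm}\label{thmorn}
For $r\ge4$, concordance classes of ornaments are in bijection with Laurent polynomials in $\Z[t_1^{\pm1},\dots,t_r^{\pm1}]$, taken up to multiplication by monomials $t_1^{c_1}\cdots t_r^{c_r}$.
\end{thm}

The polynomial is defined, and Theorem \ref{thmorn} is proved, in Section \ref{orn}.

\section{Generic maps and linking classes}
In this section we describe generic maps and shift their $r$-fold points. It is useful to allow chains in place of the images of the top simplices.

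\subsection{Systems of hypersurfaces}
Let $r\ge3$ and let $K$ be a finite complex of dimension at most $r-1$, with oriented simplices. Let $F$ be its set of $(r-1)$-simplices. Its $(r-2)$-simplices are called \emph{ridges}. Fix a family $\T$ of $r$-element subsets of $F$, each consisting of pairwise disjoint simplices. Except in Section \ref{pfvkf}, $\T$ is the family of all such subsets.

Let $g\colon K^{(r-2)}\to\R^r$ be a PL map with image $Z$. A \emph{system} over $g$ is a family $H=(H_\sigma)_{\sigma\in F}$, where $H_\sigma$ is a finite sum of oriented convex $(r-1)$-polytopes whose boundary, as a PL chain, is $g(\partial\sigma)$. The polytopes are called \emph{sheets}. Let $|H_\sigma|$ be the union of $g(\partial\sigma)$ and the sheets of $H_\sigma$. For $\tau\in\T$, a point of $\bigcap_{\sigma\in\tau}|H_\sigma|$ is a \emph{forbidden point of type $\tau$}.

\begin{dfn}
A system is \emph{generic} if it satisfies the following conditions.
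\begin{itemize}
\item[{\bf g1}] No forbidden point lies in $Z$. A forbidden point of type $\tau$ lies on exactly $r$ sheets, one from each $H_\sigma$ with $\sigma\in\tau$. It is interior to these sheets, and they meet transversally.
\item[{\bf g2}] Every ridge $\rho$ has a \emph{regular point}. This is a point near which $Z$ is an $(r-2)$-plane covered once by $\rho$, and the sheets are distinct half-hyperplanes bounded by that plane, one for each $\sigma\supset\rho$. These sheets are the \emph{pages} at $\rho$.
\end{itemize}
\end{dfn}

A nondegenerate PL map $f\colon K\to\R^r$ defines the system $H_\sigma=f(\sigma)$, and we call $f$ generic if this system is generic. By general position, generic maps contain an open dense set of the maps which are affine on the simplices of a given subdivision. (No further sheet passes through a forbidden point $x$ because, for almost all maps, the vectors from $x$ to the vertices of any other simplex are linearly independent.)

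\subsection{Shifting the forbidden points}
Let $H$ be generic. The orientation of $\R^r$ coorients the sheets. For a path $\gamma$ in general position in $\R^r-Z$, let $c(\gamma)\in\Z^F=C^{r-1}(K)$ be the cochain whose value on $\sigma$ is the algebraic number of crossings of $\gamma$ with $H_\sigma$. Let $B\subset\Z^F$ be the group of coboundaries, and write $\alpha^*$ for the cochain dual to a simplex $\alpha$.

\begin{lma}\label{loops}
The cochains $c(\gamma)$ of closed paths form exactly the group $B$.
\end{lma}
\begin{proof}
If $\gamma$ bounds a $2$-chain $D$, then $c(\gamma)=\pm\delta a$, where $a(\rho)=D\cdot g(\rho)$. A small circle around a regular point of $\rho$ gives $\pm\delta\rho^*$. Such circles can be joined to a base point, since $\R^r-Z$ is connected.
\end{proof}

\begin{dfn}
Let $x$ lie outside $Z$ and all sheets. Its \emph{linking class} $c(x)\in H^{r-1}(K)=\Z^F/B$ is the class of $c(\gamma)$, where $\gamma$ runs from infinity to $x$.
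\end{dfn}

The value of $c(x)$ on a cycle $\sum n_\sigma\sigma$ is the linking number of the $0$-sphere $\{x,\infty\}$ with $\sum n_\sigma H_\sigma$.

Let $x$ be a forbidden point of type $\{\sigma_1,\dots,\sigma_r\}$. Let $x'$ be obtained by shifting $x$ slightly to the negative side of all $r$ sheets. Let $\sgn(x)$ be the sign of the basis formed by the coorienting normals of these sheets, in the given order.

\section{Definition of the invariant}
In this section we define $\LL(K)$ and $L(K)$. We first interpret the labelled count as a relative homology class.

\subsection{A cubical complex}
Let $\Lambda$ be the group ring of $H^{r-1}(K)$. Write $t^c\in\Lambda$ for the element given by a cochain or class $c$, and put $t_\sigma=t^{\sigma^*}$.

Divide $\R^F$ into unit cubes and put $X=\R^F/B$. The cellular chain complex $E$ of $X$ is the exterior algebra over $\Lambda$ on generators $e_\sigma$, $\sigma\in F$. The cube with least corner $c$ and directions $\sigma_1,\dots,\sigma_j$ is $t^ce_{\sigma_1}\cdots e_{\sigma_j}$. The boundary is the derivation with $\partial e_\sigma=t_\sigma-1$.

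Let $J\subset E_r$ be spanned by the cubes whose set of directions is not in $\T$, and put
$$
M=E_r/(J+\partial E_{r+1}).
$$
Let $\widetilde A\subset\R^F$ be the set of $u$ for which there is $\tau\in\T$ with $u_\sigma\in\frac12+\Z$ for all $\sigma\in\tau$. Put $A=\widetilde A/B$.

\begin{lma}\label{cubes}
The pair $(X,X-A)$ is $(r-1)$-connected, and $H_r(X,X-A)=M$. The group of coinvariants of $B=\pi_1(X-A)$ acting on $\pi_r(X,X-A)$ is also $M$.
\end{lma}
\begin{proof}
A cube meets $\widetilde A$ if and only if its directions contain a member of $\T$. In that case the intersection is a cone with vertex at the centre of the cube. Radial projections, in order of decreasing dimension, give a $B$-equivariant deformation retraction of $\R^F-\widetilde A$ onto the union of the other cubes. This union contains the $(r-1)$-skeleton, which gives the first two assertions.

Since $r\ge3$, the space $\R^F-\widetilde A$ is simply connected. By the Hurewicz theorem, $\pi_r(X,X-A)=H_r(\R^F,\R^F-\widetilde A)$. The latter group has the same presentation as $M$, with $\Z[\Z^F]$ in place of $\Lambda$.
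\end{proof}

\subsection{The module $\LL(K)$}
For a ridge $\rho$, write $\delta\rho^*=\pm\sigma_1^*\pm\dots\pm\sigma_j^*$. Let $z_\rho\in E_1$ be the edge path which starts at $0$ and makes these steps in some order.

For $\xi\in E_{r-1}$, the class of $z_\rho\xi$ in $M$ does not depend on the order. Indeed, exchanging two consecutive steps changes $z_\rho$ by a multiple of $\partial(e_\sigma e_{\sigma'})$ with $\sigma,\sigma'\supset\rho$, and
$$
\partial(e_\sigma e_{\sigma'})\,\xi=\partial(e_\sigma e_{\sigma'}\xi)-e_\sigma e_{\sigma'}\partial\xi\in\partial E_{r+1}+J .
$$

\begin{dfn}\label{dfnmod}
Let $\LL(K)$ be the quotient of $M$ by all elements $z_\rho\xi$, where $\rho$ is a ridge and $\xi\in E_{r-1}$. For a generic system $H$, put
\begin{equation}\label{count}
\ell(H)=\sum_x\sgn(x)\,t^{c(x')}e_{\sigma_1}\cdots e_{\sigma_r}\in M .
\end{equation}
The sum is over the forbidden points $x$, and $\{\sigma_1,\dots,\sigma_r\}$ is the type of $x$.
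\end{dfn}

Setting all $t_\sigma=1$ in \eqref{count} gives the van Kampen cocycle. The terms of \eqref{count} make sense in any oriented $r$-manifold which meets the sheets as in {\bf g1}. The following computation will be used twice.

\begin{lma}\label{circle}
Suppose that such a manifold contains $C\times\R^{r-1}$, where $C$ is a circle going once around $Z$. Suppose that each page at a ridge $\rho$ meets $C\times\R^{r-1}$ in one fibre $\{p\}\times\R^{r-1}$. Suppose that the other sheets meet it in the $r-1$ coordinate hypersurfaces, which are cooriented parts of $H_{\sigma_2},\dots,H_{\sigma_r}$. Then the forbidden points on $C\times0$ contribute $\pm t^cz_\rho e_{\sigma_2}\cdots e_{\sigma_r}$, for some $c$.
\end{lma}
\begin{proof}
Push $C\times0$ to the negative side of the coordinate hypersurfaces. Along the pushed circle, the linking class traces an edge path in $X$ which is a translate of $\pm z_\rho$. Multiply an edge of this path by $e_{\sigma_2}\cdots e_{\sigma_r}$. If the corresponding point of $C\times0$ is forbidden, the product is its term in \eqref{count}, up to a sign common to all edges. Otherwise the product lies in $J$.
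\end{proof}

\subsection{Averaging the linking class}
Let $H$ be generic and let $\epsilon>0$ be small. On a ball which misses $g(\partial\sigma)$, the number of crossings with $H_\sigma$ is a step function, defined up to adding an integer. Average it over the ball with centre $x$ and radius $\min(\epsilon,\frac12\operatorname{dist}(x,g(\partial\sigma)))$. This gives a continuous map
$$
\theta_\sigma\colon\R^r-g(\partial\sigma)\to\R/\Z .
$$
It vanishes outside the $\epsilon$-neighbourhood of $|H_\sigma|$. Its degree on a loop is the linking number of the loop with $g(\partial\sigma)$.

Let $Q$ be a cube containing $Z$ and all sheets in its interior. Remove from $Q$ the interior of a thin regular neighbourhood of $Z$ which misses the forbidden points, and call the result $W$. Take $2\epsilon<\operatorname{dist}(W,Z)$. By Lemma \ref{loops}, averaging the linking class gives a map $\theta\colon W\to X$ which lifts $(\theta_\sigma)_{\sigma\in F}$.

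\begin{lma}\label{aver}
For small $\epsilon$, the map $\theta$ takes $\partial W$ into $X-A$, and $\theta_*[W,\partial W]=\ell(H)$.
\end{lma}
\begin{proof}
A point of $\theta^{-1}(A)$ is within $\epsilon$ of all $|H_\sigma|$ with $\sigma$ in some $\tau\in\T$. It is therefore close to a forbidden point $x$ of type $\tau$. There $\theta_\sigma$, for $\sigma\in\tau$, is a monotone function of the signed distance to the sheet of $H_\sigma$, equal to $\frac12$ exactly on that sheet. The other coordinates are constant. Hence $\theta^{-1}(A)$ is the set of forbidden points. Near $x$, the map $\theta$ is a homeomorphism of degree $\sgn(x)$ onto a neighbourhood of the centre of the cube $t^{c(x')}e_{\sigma_1}\cdots e_{\sigma_r}$. The lemma follows by excision.
\end{proof}

\subsection{Invariance}
\begin{prp}\label{inv}
The image of $\ell(f)$ in $\LL(K)$ is the same for all generic maps $f$.
\end{prp}
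\begin{proof}
Let $f_0$ and $f_1$ be generic. Small perturbations do not change $\ell$, so we may join them by a PL map $\Phi\colon K\times[0,1]\to\R^r\times[0,1]$ in general position. Extend $\Phi$ as a product to $K\times\R$, and put $\widetilde Z=\Phi(K^{(r-2)}\times\R)$. Forbidden points, linking classes and $\theta$ are defined for the hypersurfaces $\Phi(\sigma\times\R)$ as before.

The forbidden points form a $1$-dimensional polyhedron. By general position it meets $\widetilde Z$ in finitely many points. Near each of them there are affine coordinates $(a,b)\in\R^2\times\R^{r-1}$ with the following properties. The set $\widetilde Z$ is $\{a=0\}$ and comes from one ridge $\rho$. The sheets are the pages at $\rho$ and the $r-1$ coordinate hyperplanes in $b$.

Choose a thin regular neighbourhood of $\widetilde Z$ which near each such point is $D\times\R^{r-1}$, where $D$ is a small convex polygon whose vertices avoid the pages. Remove its interior from $Q\times[-1,2]$, with $Q$ large, and call the result $\widetilde W$. The map $\theta$ is defined on $\widetilde W$, so $\theta_*[\partial\widetilde W]=0$ in $M$.

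Compute this class by excision, as in Lemma \ref{aver}. The two ends contribute $\pm(\ell(f_1)-\ell(f_0))$. The other forbidden points of $\partial\widetilde W$ lie on the circles $\partial D\times0$. By Lemma \ref{circle}, they contribute zero to $\LL(K)$.
\end{proof}

\begin{dfn}\label{dfnL}
Let $L(K)\in\LL(K)$ be the image of $\ell(f)$, for any generic map $f$.
\end{dfn}

\section{Removing the forbidden points}
In this section Theorem \ref{thmL} is proved. The forbidden points are first removed by changing the chains $H_\sigma$, and the chains are then replaced by simplices.

\subsection{Finger moves}
\begin{lma}\label{finger}
If $L(K)=0$, there is a generic system $H$ with $\ell(H)=0$ in $M$.
\end{lma}
\begin{proof}
Let $f$ be generic. Then $\ell(f)$ is a finite sum of elements $\pm t^cz_\rho e_{\sigma_2}\cdots e_{\sigma_r}$. We may assume that in each of them $\rho,\sigma_2,\dots,\sigma_r$ are pairwise disjoint, since otherwise the element lies in $J$. It suffices to add any such element to $\ell$ by a change inside an arbitrarily small ball around a regular point of $\rho$.

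In that ball take coordinates $(a,b)\in\R^2\times\R^{r-2}$ in which $Z=\{a=0\}$. Let $D\subset\R^2$ be a convex polygon around $0$ whose vertices avoid the pages. After rescaling, the ball contains the polytopes
$$
Q_2=D\times[-1,1]^{r-2},\qquad
Q_j=2D\times\{b\in[-2,2]^{r-2}:b_{j-2}\ge0\}\quad(3\le j\le r).
$$
Add $\partial Q_j$ to $H_{\sigma_j}$ for $2\le j\le r$. The common part of these boundaries is the circle $\partial D\times0$. A member of $\T$ contains at most one simplex through $\rho$, so all new forbidden points lie on this circle. By Lemma \ref{circle} they contribute $\pm t^{c'}z_\rho e_{\sigma_2}\cdots e_{\sigma_r}$ for some $c'$. Reversing the orientation of $\partial Q_2$ reverses the sign.

To adjust $c'$, surround all the $Q_j$ by nested cubes and add their boundaries, suitably oriented, to suitable chains $H_\sigma$. Each cube changes $c'$ by $\pm\sigma^*$. Its boundary meets only pages, so it carries no forbidden point, as $r\ge3$. Linking classes outside the ball do not change.
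\end{proof}

\subsection{Cancellation}
\begin{lma}\label{cancel}
Let $H$ be a generic system over $g$ with $\ell(H)=0$ in $M$. Then there are compact polyhedra $C_\sigma\supset g(\partial\sigma)$ such that the cycle $g(\partial\sigma)$ is null-homologous in $C_\sigma$, and $\bigcap_{\sigma\in\tau}C_\sigma=\emptyset$ for all $\tau\in\T$.
\end{lma}
\begin{proof}
We deform $\theta\colon W\to X$ into $X-A$, relative to $\partial W$. The manifold $W$ is connected, oriented and $r$-dimensional. By Lemma \ref{cubes}, the only obstruction lies in
$$
H^r\bigl(W,\partial W;\pi_r(X,X-A)\bigr)\cong H_0\bigl(W;\pi_r(X,X-A)\bigr),
$$
with local coefficients. By Lemma \ref{loops}, $\pi_1(W)$ maps onto $B$. So this group is $M$, and the obstruction is $\theta_*[W,\partial W]$. It vanishes by Lemma \ref{aver}.

The deformation changes $\theta_\sigma$ only in $W$, to a homotopic map $\theta'_\sigma$. Consider the compact sets
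$$
G_\sigma=g(\partial\sigma)\cup(\theta'_\sigma)^{-1}(\tfrac12).
$$
For $\tau\in\T$, the sets $G_\sigma$ with $\sigma\in\tau$ have no common point in $W$, by construction. Outside $W$ they lie within $\epsilon$ of $|H_\sigma|$, so they have no common point there either. Let $C_\sigma$ be polyhedral neighbourhoods of the $G_\sigma$, small enough to keep this property.

On a loop in $\R^r-C_\sigma$, the map $\theta'_\sigma$ misses $\frac12$ and so has degree zero. Hence no such loop links $g(\partial\sigma)$. By Alexander duality, $g(\partial\sigma)$ is null-homologous in $C_\sigma$.
\end{proof}

\subsection{From chains to simplices}
\begin{lma}\label{discs}
If $r\ge4$ and polyhedra $C_\sigma$ as in Lemma \ref{cancel} exist, then there is a map $f\colon K\to\R^r$ with $\bigcap_{\sigma\in\tau}f(\sigma)=\emptyset$ for all $\tau\in\T$.
\end{lma}
\begin{proof}
Triangulate $C_\sigma$ so that $g|_{\partial\sigma}$ is simplicial on a subdivision. Let $P_\sigma$ be the mapping cylinder of this map into the $(r-1)$-skeleton of $C_\sigma$. It has dimension at most $r-1$, and $\partial\sigma$ is null-homologous in it. Attach each $P_\sigma$ to $K^{(r-2)}$ along $\partial\sigma$. The resulting polyhedron has a map $h$ to $\R^r$ such that
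\begin{equation}\label{empty}
\bigcap_{\sigma\in\tau}h(P_\sigma)=\emptyset\quad\text{for all }\tau\in\T .
\end{equation}
We replace the $P_\sigma$ by the simplices $\sigma$ one at a time, keeping \eqref{empty}.

Condition \eqref{empty} is open, so before each step we may put $h$ in general position. Let $\sigma$ be the next simplex, and put
$$
\Gamma=\bigcup_{\tau\in\T,\ \sigma\in\tau}\ \ \bigcap_{\sigma'\in\tau-\{\sigma\}}h(P_{\sigma'}).
$$
Each intersection involves $r-1$ pairwise disjoint polyhedra of dimension at most $r-1$. So $\dim\Gamma\le1$, and $\R^r-\Gamma$ is $(r-3)$-connected. Since $h(P_\sigma)$ misses $\Gamma$, the $(r-2)$-sphere $h|_{\partial\sigma}$ is null-homologous in $\R^r-\Gamma$. As $r\ge4$, the Hurewicz theorem shows that it is null-homotopic there. Define $h$ on $\sigma$ by a null-homotopy. Then \eqref{empty} still holds.
\end{proof}

\subsection{Proof of Theorem \ref{thmL}}\label{pfL}
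We begin with (a). An almost $r$-embedding can be approximated by a generic one. This has no forbidden points, so $L(K)=0$.

Conversely, let $L(K)=0$. Lemmas \ref{finger}, \ref{cancel} and \ref{discs} give a map under which no $r$ disjoint $(r-1)$-simplices meet. Put it in general position. Any other $r$ disjoint simplices have total codimension at least $r+1$, so they do not meet either.

For (b), search through the maps which are affine on the simplices of $K$ and have rational vertices, until a generic one is found. Compute the sum \eqref{count} for it. The module $\LL(K)$ is the quotient of the free module with basis $\T$ over $\Z[t_\sigma^{\pm1}:\sigma\in F]$ by finitely many explicit elements. These are the products of $t^{\delta\rho^*}-1$ with the basis vectors, the boundaries of the products of $r+1$ generators $e_\sigma$, and the elements $z_\rho e_{\sigma_2}\cdots e_{\sigma_r}$.

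So we must decide whether a linear system over this ring has a solution. Introduce variables $s_\sigma$ and relations $s_\sigma t_\sigma=1$. The system becomes a linear system over a polynomial ring over $\Z$, and solvability of such systems is decidable \cite{As}.\qed

\section{Skeleta of simplices}
In this section we prove Theorems \ref{thminc} and \ref{thmvkf}. The first rests on intersections of multiplicity greater than $r$. The second rests on the lack of room for them.

\subsection{Proof of Theorem \ref{thminc}}\label{pfinc}
Let $q>r$ be a prime, and let $\Delta$ be a simplex with $(q-1)(r+2)+1$ vertices. For a face $\alpha$ of dimension at most $r-2$, put $P_\alpha=\alpha$. For an $(r-1)$-face $\sigma$, let $P_\sigma$ be the mapping cylinder of a PL map of degree $q$ from $\partial\sigma$ to a new $(r-2)$-sphere $S_\sigma$. Let $K$ be the union of these spaces, triangulated so that each is a subcomplex. Disjoint faces of $\Delta$ give disjoint subcomplexes of $K$.

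\smallskip
\emph{The van Kampen obstruction vanishes.}
The complex $K$ has a cell decomposition with one $(r-1)$-cell for each $\sigma$, whose boundary is $\partial\sigma-qS_\sigma$. Hence $q$ annihilates $H^{r-1}(K)$, and therefore $H^{r(r-1)}(K^r)$.

Let $K^{\times r}_\Delta\subset K^r$ be the deleted product, the union of the products of $r$ pairwise disjoint simplices. The symmetric group acts on it freely. The van Kampen obstruction is the obstruction to an equivariant map $K^{\times r}_\Delta\to S^{r(r-1)-1}$, and it lies in the equivariant cohomology of the top degree $r(r-1)$ \cite{MW}. In this degree, restriction from $K^r$ to $K^{\times r}_\Delta$ is onto, and so is the transfer to equivariant cohomology. Thus $q$ annihilates the obstruction.

The obstruction vanishes when the action is forgotten, so by transfer $r!$ annihilates it too. It is therefore zero, and $K$ has a $\Z$-almost $r$-embedding.

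\smallskip
\emph{There is no almost $r$-embedding.}
Let $\Sigma$ be the complex of joins $\alpha_1*\dots*\alpha_q$ of pairwise disjoint, possibly empty, faces of $\Delta$, where each $\alpha_i$ has at most $r+1$ vertices and at least $r$ of them have at most $r$ vertices. The group $G=\Z/q$ acts freely on $\Sigma$ by cyclic permutation. Joji\'c, Vre\'cica and \v Zivaljevi\'c prove that $\Sigma$ is $N$-connected, where $N=(q-1)(r+1)-1$. This is \cite[Theorem 3.3]{JVZ} with $n=q$, $\nu=r$ and $s=q-r$.

For each $r$-face $\beta$ of $\Delta$, attach to $K$ a cone $P_\beta$ over $\bigcup_{\sigma\subset\partial\beta}P_\sigma$. Call the result $K^+$. With coefficients in $\Z/q$, there is an augmentation-preserving chain map $\varphi$ from the $r$-skeleton of $\Delta$ to $K^+$ such that $\varphi(\alpha)$ lies in $P_\alpha$. It is subdivision in dimensions at most $r-2$. It takes $\sigma$ to the fundamental chain of $P_\sigma$, and $\beta$ to the cone over $\varphi(\partial\beta)$. The $q$-fold join of $\varphi$ is an equivariant chain map from $\Sigma$ to
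$$
\Sigma^+=\bigcup_{\alpha_1*\dots*\alpha_q\in\Sigma}P_{\alpha_1}*\dots*P_{\alpha_q}\subset(K^+)^{*q}.
$$

Suppose that $f\colon K\to\R^r$ is an almost $r$-embedding. Extend it to $K^+$, and map $\Sigma^+$ to $(\R^{r+1})^q$ by
$$
\lambda_1x_1+\dots+\lambda_qx_q\mapsto\bigl(\lambda_i,\lambda_if(x_i)\bigr)_{i=1}^q .
$$
At a point mapped to the diagonal, all $\lambda_i$ are $1/q$ and all $f(x_i)$ are equal. This is impossible, since at least $r$ of the $x_i$ lie in pairwise disjoint subcomplexes of $K$. So $\Sigma^+$ maps equivariantly to the complement of the diagonal, and hence to a sphere $S^N$ with free action.

We obtain an equivariant augmentation-preserving chain map from $\Sigma$ to the singular chains of $S^N$. Such maps into a free resolution of $\Z/q$ are unique up to homotopy. Hence the canonical map
$$
H_{N+1}(\Sigma/G;\Z/q)\to H_{N+1}(G;\Z/q)=\Z/q
$$
factors through $H_{N+1}(S^N/G;\Z/q)=0$. But this map is onto, because $\Sigma$ is $N$-connected. This is a contradiction.\qed

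\subsection{Labels on the van Kampen--Flores complex}
From now until the end of this section, $K$ is the $(r-1)$-skeleton of the simplex with $r^2+r-1$ vertices. For a set $S$ of vertices, let $K[S]$ be the subcomplex which it spans.

Let $\tau=\{\sigma_1,\dots,\sigma_r\}$ consist of pairwise disjoint $(r-1)$-simplices, and write $e_\tau=e_{\sigma_1}\cdots e_{\sigma_r}$. The set $R$ of unused vertices has $r-1$ elements. So every $(r-1)$-simplex meets some $\sigma_j$.

\begin{lma}\label{split}
The element $t^ce_\tau\in M$ depends only on the restrictions of the class $c$ to the subcomplexes $K[\sigma_j\cup R]$. These $r$ restrictions can be prescribed arbitrarily.
\end{lma}
\begin{proof}
The subcomplexes share no $(r-1)$-simplex, which gives the second assertion.

Suppose that a cochain $c$ restricts to a coboundary $\delta a_j$ on each $K[\sigma_j\cup R]$. The only ridge shared by two of these subcomplexes is $R$. Adding a coboundary to $a_j$, we may assume that $a_j(R)=0$. Then the $a_j$ are restrictions of one cochain $a$ on $K$, and $c-\delta a$ is supported on simplices $\sigma'$ which meet at least two of the $\sigma_j$. For such $\sigma'$,
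$$
\partial(e_{\sigma'}e_\tau)\equiv(t_{\sigma'}-1)e_\tau\pmod J .
$$
So $t_{\sigma'}$ fixes $e_\tau$ in $M$, and hence $t^c$ does too.
\end{proof}

\subsection{Proof of Theorem \ref{thmvkf}}\label{pfvkf}
Since $r$ is not a prime power, $r\ge6$ and the binomial coefficients $\binom rm$, $0<m<r$, have greatest common divisor $1$. By Theorem \ref{thmL} it suffices to prove that
\begin{equation}\label{transfer}
\binom rm L(K)=0\qquad(0<m<r).
\end{equation}

Consider two copies $K_1\sqcup K_2$ of $K$. Let $\T_m$ consist of the sets of $m$ top simplices of $K_1$ and $r-m$ top simplices of $K_2$ which are pairwise disjoint when regarded in $K$. Let $\LL_m$ and $L_m$ be the module and the invariant of $K_1\sqcup K_2$ for this family. Mapping the copies far apart shows that $L_m=0$, by Proposition \ref{inv}.

We define an additive map $\pi\colon\LL_m\to\LL(K)$. For $\tau\in\T_m$ put
$$
\pi\bigl(t^{(c_1,c_2)}e_\tau\bigr)=t^ce_\tau ,
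$$
where $c$ agrees with $c_i$ on $K[\sigma_j\cup R]$ whenever $\sigma_j$ lies in $K_i$. On the right, $\tau$ is regarded in $K$. By Lemma \ref{split} this is well defined on generators. We check the two kinds of relations.

\smallskip
\emph{Boundaries.} Consider $\partial(t^{(c_1,c_2)}e_{\sigma'}e_\tau)$ with $\tau\in\T_m$ and $\sigma'\notin\tau$. By symmetry, assume that $\sigma'$ lies in $K_1$.

Suppose first that $\sigma'\not\subset\sigma_j\cup R$ for every $\sigma_j$ in $K_1$. Then $\tau$ is the only member of $\T_m$ in $\tau\cup\{\sigma'\}$, and the relation is $(t_{\sigma'}-1)t^{(c_1,c_2)}e_\tau$. Both terms have the same image under $\pi$.

Otherwise we may assume that $\sigma_1$ lies in $K_1$ and $\sigma'\subset\sigma_1\cup R$. There is exactly one further member, $\tau'=\{\sigma',\sigma_2,\dots,\sigma_r\}$, with unused vertices $R'=(\sigma_1\cup R)-\sigma'$. The relation is
$$
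t^{(c_1,c_2)}\bigl((t_{\sigma'}-1)e_\tau-(t_{\sigma_1}-1)e_{\tau'}\bigr).
$$
The vertex sets used by $\pi$ are $\sigma_1\cup R=\sigma'\cup R'$, and $\sigma_j\cup R$ and $\sigma_j\cup R'$ for $j\ge2$. A set belonging to $K_1$ shares at most $r-1$ vertices with a set belonging to $K_2$. Hence one cochain $c$ agrees with the appropriate $c_i$ on all of them. Moreover, $\sigma_1$ and $\sigma'$ lie in none of the sets with $j\ge2$. So $\pi$ takes the relation to $\partial(t^ce_{\sigma'}e_\tau)=0$.

\smallskip
\emph{Ridges.} Consider $t^{(c_1,c_2)}z_\rho e_{\sigma_2}\cdots e_{\sigma_r}$, and assume that some term has its directions in $\T_m$. Then $\rho,\sigma_2,\dots,\sigma_r$ are pairwise disjoint in $K$ and leave a set $U$ of $r$ vertices unused. The nonzero terms are those in which $\rho$ is extended by a vertex of $U$.

Represent $c_1$ and $c_2$ by cochains which vanish on the simplex $U$. Then one cochain $c$ agrees with the appropriate $c_i$ on $K[\rho\cup U]$ and on every $K[\sigma_j\cup U]$. The steps of $z_\rho$ vanish on the latter subcomplexes. So $\pi$ takes the relation to $t^cz_\rho e_{\sigma_2}\cdots e_{\sigma_r}=0$.

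\smallskip
Finally, let $f\colon K\to\R^r$ be generic. Map $K_1$ by $f$ and $K_2$ by a small perturbation of $f$, so that the combined map is generic. Each forbidden point $x$ of $f$ gives $\binom rm$ forbidden points of the combined map, one for each distribution of its simplices between the copies. There are no others.

These points have the same sign as $x$. At each of them, the label $c_i$ differs from $c(x')$ by a combination of the $\sigma_j^*$ with $\sigma_j$ in the other copy. Since $\sigma_j^*$ vanishes on $K[\sigma_l\cup R]$ for $l\ne j$, the map $\pi$ takes each of their terms to the term of $x$. Hence $\pi(L_m)=\binom rmL(K)$, which proves \eqref{transfer}.\qed

\section{Ornaments}\label{orn}
\subsection{The linking polynomial}
Let $f$ be an ornament. Counting crossings with $f(S_i)$ gives an integer step function $c_i$ on $S^{r-1}$, defined up to a constant. Choose closed polyhedral neighbourhoods $U_i$ of the $f(S_i)$ with no common point. Choose a PL map $\theta\colon S^{r-1}\to\R^r$ such that $\theta_i=c_i$ outside $U_i$. Then $\theta$ misses the set $A_0=(\frac12+\Z)^r$. Put
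$$
P(f)=\theta_*[S^{r-1}]\in H_{r-1}(\R^r-A_0)=\Z[t_1^{\pm1},\dots,t_r^{\pm1}],
$$
where $t^c$ is the boundary of the unit cube with least corner $c$.

For fixed $U_i$, two choices of $\theta$ are linearly homotopic in $\R^r-A_0$, and shrinking the $U_i$ changes nothing. Changing the constants multiplies $P(f)$ by a monomial.

\subsection{Proof of Theorem \ref{thmorn}}
Put $Y=S^{r-1}\times[0,1]$. The same construction, applied to a concordance, gives a map $Y\to\R^r-A_0$. So $P$ is a concordance invariant, up to monomials.

Conversely, let $f^0$ and $f^1$ be ornaments in general position with the same polynomial, for suitable choices of the constants. The space $\R^r-A_0$ is homotopy equivalent to a wedge of $(r-1)$-spheres. Hence $\theta^0$ and $\theta^1$ are joined by a PL homotopy $\Theta\colon Y\to\R^r-A_0$. After a small perturbation, no coordinate of $\Theta$ is a half-integer at a vertex. Put
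$$
C_i=\Theta_i^{-1}(\tfrac12+\Z)\cup(U_i^0\times0)\cup(U_i^1\times1).
$$
These $r$ polyhedra have no common point.

The chain $\Theta_i^{-1}(\frac12+\Z)$ is a homology between its two ends. Each end is homologous to $f^j(S_i)$ in $U_i^j$, because $c_i^j$ differs from the integer nearest to $\theta_i^j$ only in $U_i^j$. So $f^0(S_i)$ and $f^1(S_i)$ are homologous in $C_i$.

Now repeat the proof of Lemma \ref{discs}, with $Y$ in place of $\R^r$ and cylinders in place of simplices. The complement in $Y$ of a $1$-dimensional polyhedron is $(r-3)$-connected, so homologous $(r-2)$-spheres in it are homotopic. The result is a concordance.

It remains to realize every polynomial. The $r$ equators $u_i=\frac12$ of the boundary of the unit cube form an ornament with $P=\pm1$. Move it into a small ball. Transporting it, with its coorientations, by a reflection changes the sign. Surrounding it by nested spheres, each assigned to one of the $r$ components, multiplies $P$ by any desired monomial. Placing such configurations in disjoint balls adds their polynomials.

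Finally, join the spheres assigned to the $i$th component by arcs in general position. Map $S_i$ onto the resulting connected set, with degree one on each sphere. This does not change the functions $c_i$, and it creates no point common to all $r$ components.\qed

\section{Examples and problems}
\subsection{Examples}
Let $r=6$. By Theorem \ref{thmvkf}, the $5$-skeleton of the simplex with $41$ vertices has an almost $6$-embedding in $\R^6$.

With $49$ vertices there is none. Indeed, by \cite[Theorem 1.2]{JVZ}, every map of that simplex to $\R^6$ has seven disjoint faces with a common point, six of which have dimension at most $5$. The van Kampen obstruction vanishes in both cases, by \"Ozaydin's theorem. The invariant $L$ distinguishes them.

This has no counterpart for $k\ge2$. There, every $k(r-1)$-complex has an almost $r$-embedding in $\R^{kr}$ when $r$ is not a prime power \cite[Theorem 1.3]{AMSW}.

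\subsection{Problems}
\emph{Is $L(K)$ complete for $2$-complexes in $\R^3$?} In the proof of Theorem \ref{thmL}(a), only Lemma \ref{discs} needs $r\ge4$. Its proof fails for $r=3$ because the complement of a graph in $\R^3$ need not have abelian fundamental group.

\emph{Can the vanishing of $L(K)$ be decided in polynomial time for fixed $r$?} The algorithms in higher codimension have this property. We have no such bound for ours.

\end{document}
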